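# The maximal condition and residual finiteness for skew braces beyond annihilator nilpotency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jespers, Van Antwerpen and Vendramin proved that a finitely generated annihilator nilpotent skew brace satisfies the maximal condition and is residually finite. We show that right nilpotency and a local condition on the two groups suffice. We prove residual finiteness for all soluble skew braces with the maximal condition, and an analogue of the Hall–Jategaonkar–Roseblade theorem. For left nilpotent skew braces with finitely generated nilpotent additive group, we show that the finite residual is finite and determine exactly which primes can divide its order. Finally, every skew brace whose two groups are virtually polycyclic is virtually residually finite, although it can be infinite and simple.

## 1. Introduction

For a skew brace $B$, write $B_+$ and $B_\circ$ for its two groups, $\lambda_a(b)=-a+a\circ b$, and $a*b=\lambda_a(b)-b$. A *brace* is a skew brace with $B_+$ abelian. *ACC* means the ascending chain condition on sub skew braces. The *finite residual* $\operatorname{Res}(B)$ is the intersection of the ideals of finite index, and $B$ is *residually finite* if $\operatorname{Res}(B)=0$.

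A skew brace is annihilator nilpotent exactly when it is left nilpotent, is right nilpotent, and has nilpotent additive group [JVV, Corollary 2.15]. We improve the following theorem.

**Theorem** ([JVV, Theorem 3.3, Corollary 3.4, Theorem 4.5]). *A finitely generated annihilator nilpotent skew brace has ACC, has finitely generated additive and multiplicative groups, and is residually finite.*

### Previous results

The strongest extensions known to me are the following.

* Trombetti [Tr] proved ACC and finite presentability for finitely generated skew braces with an ascending ideal series whose factors are finite or lie in the annihilator of the corresponding quotient. He also treated factors already satisfying ACC and finite presentation conditions, and socle factors when $B_\circ$ has finite conjugacy classes.
* Residual finiteness is known for *almost polycyclic* skew braces; see [BEFPT, §3] and the references there. These have a finite ideal series in which each factor is finite, or is finitely generated and lies in the socle of the corresponding quotient. Their additive groups are virtually nilpotent. Free right nilpotent skew braces are also residually finite [JLPTV].
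* Finitely generated braces with $B^3=0$ are described in [MBKP]. They are still annihilator nilpotent.
* In a two-sided skew brace, a sub skew brace of finite index contains an ideal of finite index [CPV].

### New results

Let $\mathcal P$ be the class of skew braces whose two groups are virtually polycyclic. A skew brace is *abelian* if its operations coincide and are commutative. Call $B$ *almost soluble* if it has a finite series of ideals of $B$ with abelian or finite factors.

**Theorem A.** *Let $B$ be right nilpotent. More generally, suppose that every nonzero quotient of $B$ has a nonzero ideal which is finite or lies in the kernel of the $\lambda$-map of that quotient. Suppose that $B_+$ and $B_\circ$ are locally virtually polycyclic. Then the following are equivalent:*

1. *$B$ is finitely generated;*
2. *$B$ is finitely presented;*
3. *$B$ has ACC;*
4. *$B_+$ is finitely generated;*
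5. *$B_\circ$ is finitely generated;*
6. *$B\in\mathcal P$.*

*When these hold, $B$ is almost soluble and residually finite.*

This contains the theorem of [JVV] and Trombetti's hypercentral version. No finiteness is assumed of the factors lying in $\ker\lambda$, and the hypothesis on the groups is necessary for (6).

The next theorem removes the socle condition from the almost polycyclic case. Its second part applies to skew braces without ACC.

**Theorem B.**

1. *Let $B$ be almost soluble with ACC. Then $B\in\mathcal P$, and every finite-index subgroup of $B_+$ or $B_\circ$ contains an ideal of finite index. Every subgroup $H$ of either group equals $\bigcap_K(H+K)$, where $K$ runs over the ideals of finite index. In particular, $B$ is residually finite.*
2. *Let $B$ be finitely generated, with an abelian ideal $A\subseteq\ker\lambda$ such that $B/A$ is almost soluble with ACC. Then $B$ is residually finite and has the maximal condition on ideals, so it is Hopfian.*

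Part (2) applies to every finitely generated $B$ with $B/\operatorname{Soc}(B)$ annihilator nilpotent. In particular it covers multipermutation level at most two. Residual finiteness can fail at level three (Example 4).

Next we drop right nilpotency and solubility. Following [Ta], put
$$L_1(B)=B,\qquad L_{i+1}(B)=\langle\, B*L_i(B),\ [B,L_i(B)]_+\rangle_+ .$$
This series reaches $0$ exactly when $B$ is left nilpotent and $B_+$ is nilpotent (see §5). For braces, $L_i(B)=B^i$.

**Theorem C.** *Let $L_{c+1}(B)=0$, where $c\ge2$, and suppose that $B_+$ or $B_\circ$ is finitely generated.*

1. *$\operatorname{Res}(B)$ is finite, and every prime dividing its order is at most $c-2$. In particular, $B$ is residually finite if $B_+$ is torsion-free or $c\le3$.*
2. *If $p\ge c-1$ is prime and the torsion subgroup of $B_+$ is a $p$-group, then $B$ is residually a skew brace of $p$-power order.*
3. *Both bounds are sharp. For every prime $p\le c-2$ there is such a brace with $p\mid|\operatorname{Res}(B)|$, and a torsion-free one that is not residually of $p$-power order.*

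Finally we drop all nilpotency assumptions.

**Theorem D.** *Let $B\in\mathcal P$ and let $p$ be any prime. Then $B$ has a strong left ideal of finite index which, as a skew brace, is residually annihilator nilpotent of $p$-power order. However, there is a simple brace with additive group $\mathbb Z^{13}$ and finitely generated virtually nilpotent multiplicative group.*

Membership of $\mathcal P$ cannot be read off from $B_+$ alone: Gong [Go] constructed a brace on $\mathbb Z^2$ whose multiplicative group is free of infinite rank.

## 2. Preliminaries

A *left ideal* is a $\lambda$-invariant subgroup $U$ of $B_+$. It is a subgroup of $B_\circ$, and $a+U=a\circ U$, so its two indices agree. It is *strong* if it is normal in $B_+$. An ideal is a strong left ideal normal in $B_\circ$, equivalently one with $U*B\subseteq U$.

An additively characteristic subgroup of an ideal $I$ is a strong left ideal of $B$. It is an ideal if the two operations coincide on $I$.

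We write $x^m$ for multiplicative powers and put $mU=\langle mx:x\in U\rangle_+$. Let $\Gamma(B)=B_+\rtimes_\lambda B_\circ$. The map $a\mapsto(a,a)$ is a homomorphism $B_\circ\to\Gamma(B)$.

We use the following results about groups.

**(G1)** A virtually polycyclic group is finitely presented, and each of its subgroups is finitely generated and is an intersection of finite-index subgroups. The group has a finite-index subgroup with nilpotent derived subgroup. For each prime $p$, it has a finite-index subgroup which is residually a finite $p$-group. (Hirsch, Mal'cev, Shmel'kin; see [Se].)

**(G2)** In a virtually polycyclic group, the product of any two subgroups is closed in the profinite topology [LW].

**(G3)** Let $N$ be finitely generated nilpotent and let $\pi$ be a nonempty set of primes. For a $\pi$-number $n$, the subgroup generated by the $n$-th powers has finite index, and this index is a $\pi$-number. The intersection of these subgroups is the finite subgroup of $\pi'$-elements of $N$. (Gruenberg; see [Se].)

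**(G4)** The integral group ring of a virtually polycyclic group is noetherian [Ha]. A finitely generated group having an abelian normal subgroup with virtually polycyclic quotient is residually finite [Ja, Ro].

**(G5)** Pro-$p$ groups of finite rank are $p$-adic analytic. Closed subgroups of $p$-adic analytic groups are analytic submanifolds, and continuous homomorphisms between such groups are analytic [DDMS, Chapters 8–9].

## 3. Finite generation

Let $B$ be finitely generated and let $K$ be an ideal with $B/K\in\mathcal P$. Choose a finite generating set $Y$ of $B$, closed under multiplicative inverses, whose image generates both groups of $B/K$. For $y,z\in Y$ write
$$\lambda_y(z)=w_{y,z}+k_{y,z},\qquad w_{y,z}\in\langle Y\rangle_+,\quad k_{y,z}\in K. \tag{1}$$

**Lemma 1** (compare [Tr, §3]). *The ideal $K$ is finitely generated as an ideal. In particular, members of $\mathcal P$ are finitely presented.*

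*Proof.* Take a finite presentation of $(B/K)_+$ on generators indexed by $Y$. Let $K_0\subseteq K$ be the ideal generated by the $k_{y,z}$ and the values of the relators in $B_+$. In $B/K_0$, put $S=\langle Y\rangle_+$ and $T=\langle Y\rangle_\circ$.

The relators show that $S$ maps bijectively onto $B/K$. By (1), $y\circ S=y+\lambda_y(S)\subseteq S$ for $y\in Y$, so $T\subseteq S$. Since $T$ also maps onto $B/K$, we have $T=S$. Thus $S$ is a sub skew brace containing $Y$. Hence $S=B/K_0$ and $K=K_0$.

For the last assertion, take $B$ to be free of finite rank. ∎

**Lemma 2.** *If also $K\subseteq\ker\lambda$, and both groups of $B$ are locally virtually polycyclic, then $B\in\mathcal P$.*

*Proof.* The multiplicative subgroup $H$ generated by $Y$ and the $k_{y,z}$ is virtually polycyclic. So $K_1=H\cap K$ is a finitely generated multiplicative group. The operations coincide on $K$, so $S=\langle Y,K_1\rangle_+$ is a finitely generated additive group.

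For $y\in Y$ and $a\in K_1$, the element $a'=y\circ a\circ y^{-1}$ lies in $K_1$, and
$$\lambda_y(a)=-y+a'\circ y=-y+a'+y\in S.$$
Together with (1), this gives $\lambda_y(S)\subseteq S$. Since $B=\langle Y\rangle_\circ\circ K$ and $K\subseteq\ker\lambda$, the subgroup $S$ is a left ideal. It contains $Y$, so $S=B$.

Thus $B_+$ is finitely generated, hence virtually polycyclic. So is its subgroup $K_+=K_\circ$, and therefore so is $B_\circ$. ∎

**Proof of Theorem A.** Condition (6) implies the others, using Lemma 1, and each of them implies (1).

Suppose that $B$ is finitely generated but not in $\mathcal P$. We use Baer's maximality argument, as does [Tr]. Consider the ideals $M$ with $B/M\notin\mathcal P$. The union of a chain of such ideals is another one: otherwise Lemma 1 would make the union equal to a member of the chain. So there is a maximal such $M$.

The quotient $Q=B/M$ has a nonzero ideal $A$ which is finite or lies in $\ker\lambda$. By maximality, $Q/A\in\mathcal P$. Then $Q\in\mathcal P$, immediately in the first case and by Lemma 2 in the second. This contradiction proves the equivalence.

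Now let $B\in\mathcal P$. An infinite virtually polycyclic group has a nontrivial characteristic abelian subgroup. Hence every nonzero quotient of $B$ has a nonzero ideal that is finite or abelian. By ACC, $B$ is almost soluble. Residual finiteness follows from Theorem B(1), whose proof below does not use Theorem A. ∎

## 4. Almost soluble skew braces

Call $B\in\mathcal P$ *good* if every finite-index subgroup of either group contains an ideal of finite index.

**Lemma 3.** *Let $B\in\mathcal P$ and let $A$ be a finite or abelian ideal. If $B/A$ is good, then $B$ is good.*

*Proof.* Suppose first that $A$ is finite. By (G1), $B_+$ has a characteristic subgroup $U$ of finite index with $U\cap A=0$. It is a strong left ideal, so its normal core $V$ in $B_\circ$ has finite index. Since $B/A$ is good, there is an ideal $J$ of finite index with $A\subseteq J\subseteq V\circ A$. Now
$$J\cap U\subseteq(V\circ A)\cap U=V\circ(A\cap U)=V.$$
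Thus $K=J\cap U=J\cap V$ is both a strong left ideal and normal in $B_\circ$. It is therefore an ideal of finite index, and $K\cap A=0$.

Let $H$ be a finite-index subgroup of either group, and put $H_1=H\cap K$. Choose an ideal $J'$ of finite index with $J'\subseteq H_1+A=H_1\circ A$. Then
$$J'\cap K\subseteq(H_1+A)\cap K=H_1.$$
So $B$ is good.

If $A$ is abelian, then a finite-index subgroup $H$ contains the ideal $mA$ for some $m\ge1$. Apply the finite case to the ideal $A/mA$ of $B/mA$. ∎

**Proof of Theorem B.** (1) By ACC, the abelian factors of the series are finitely generated groups. So $B\in\mathcal P$, and Lemma 3 shows by induction that $B$ is good. By (G1), any subgroup $H$ of either group is an intersection of finite-index subgroups. Each of these contains $H+K=H\circ K$ for some ideal $K$ of finite index.

(2) The group $\Gamma(B)$ acts on $A$ by $(a,g)\cdot x=a+\lambda_g(x)-a$. This action factors through the virtually polycyclic group $\Delta=\Gamma(B/A)$. Since $A*B=0$, the $\Delta$-submodules of $A$ are precisely the ideals of $B$ inside $A$.

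By Lemma 1, $A$ is a finitely generated module, hence noetherian by (G4). As $B/A$ has ACC, $B$ has the maximal condition on ideals.

By (G4), $A\rtimes\Delta$ is residually finite, so the finite-index submodules $A_0$ of $A$ intersect trivially. Each $B/A_0$ is almost soluble and lies in $\mathcal P$. Part (1) gives $\operatorname{Res}(B)\subseteq A_0$ for every such $A_0$, so $\operatorname{Res}(B)=0$. ∎

## 5. Left nilpotent skew braces

Write $L_i=L_i(B)$ and $\Gamma=\Gamma(B)$. Viewing $B_+$ inside $\Gamma$, we have $L_{i+1}=[L_i,\Gamma]$. So each $L_i$ is a strong left ideal, and $L_{i+1}$ is an ideal of $L_i$ with abelian quotient. A subgroup for either operation lying between $L_{i+1}$ and $L_i$ is therefore a strong left ideal of $B$.

Clearly $L_i$ contains $B^i$ and $\gamma_i(B_+)$. Conversely, if $L_j\subseteq\gamma_i(B_+)$, induction on $k$ gives $L_{j+k}\subseteq B^{k+1}+\gamma_{i+1}(B_+)$. So the series reaches $0$ exactly when $B$ is left nilpotent and $B_+$ is nilpotent.

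The next lemma supplies ideals. For braces of order $p^n$ with $p>n+1$, a statement of this kind appears in [Sm].

**Lemma 4.** *Let $I$ be an ideal of any skew brace $B$, with $L_{d+1}(I)=0$. If all prime divisors of $m\ge1$ exceed $d$, then*
$$mI=\langle x^m:x\in I\rangle_\circ,$$
*and this is an ideal of $B$.*

*Proof.* Put $M_i=mL_i(I)$, a normal subgroup of $\Gamma(I)$. For $x\in L_i(I)$, let $y=(x,0)$ and $t=(0,x)$. The Hall–Petrescu formula gives
$$y^mt^m=(yt)^m\,c_2^{\binom m2}\cdots c_m^{\binom mm},\qquad c_j\in\gamma_j(\langle y,t\rangle)\subseteq L_{i+j-1}(I).$$
If $j>d$, then $c_j$ is trivial. If $j\le d$, then $j$ is coprime to $m$, so $m$ divides $\binom mj$. Since $y^mt^m=(mx,x^m)$ and $(yt)^m=(x^m,x^m)$, we obtain
$$mx\in x^m+M_{i+1}=x^m\circ M_{i+1}\qquad(x\in L_i(I)). \tag{2}$$

Let $E=\langle x^m:x\in I\rangle_\circ$. By (2), $E\subseteq M_1$. We prove $M_i\subseteq E$ by descending induction, starting from $M_{d+1}=0$. Suppose that $M_{i+1}\subseteq E$. For $e\in E$ and $x\in L_i(I)$, (2) gives
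$$e+mx=e\circ\big(m\lambda_e^{-1}(x)\big)\in E.$$
So all finite sums of such elements $mx$ lie in $E$, and $M_i\subseteq E$.

Thus $E=mI$. The left side is normal in $B_\circ$ and the right side is a strong left ideal of $B$. ∎

To reach the sharp bound, we lower the class by two before applying Lemma 4.

**Lemma 5.** *Let $L_{c+1}(B)=0$ with $c\ge2$. Then $B_\circ$ is nilpotent, and there are ideals $Z\subseteq I$ such that*
$$Z\subseteq\operatorname{Ann}(B),\qquad L_{c-1}(I/Z)=0,\qquad B/I\text{ is almost soluble}.$$

*Proof.* Put $G_j=\gamma_j(B_\circ)$. The three subgroups lemma gives $[L_i,\gamma_j(\Gamma)]\subseteq L_{i+j}$. Hence
$$[L_i,L_j]_+\subseteq L_{i+j},\qquad G_j*L_i\subseteq L_{i+j}. \tag{3}$$
It follows that the subgroups $L_j\rtimes G_j$ form a central series of $\Gamma$. Applying the homomorphism $a\mapsto(a,a)$ gives $G_j\subseteq L_j$. In particular, $B_\circ$ is nilpotent.

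Put $I_j=G_j\circ L_{j+1}=G_j+L_{j+1}$. This lies between $L_{j+1}$ and $L_j$, so it is a strong left ideal. Take $I=I_2$ and $Z=I_c=G_c$.

Both $I$ and $L_2$ contain $G_2$, so they are ideals, and $B/L_2$ and $L_2/I$ are abelian. The inclusion $Z\subseteq L_c$ gives $B*Z=[B,Z]_+=0$, and (3) gives $Z*B=0$. So $Z$ is an ideal inside $\operatorname{Ann}(B)$.

We claim that
$$L_2*I_j\subseteq I_{j+1}. \tag{4}$$
Let $x\in L_2$, $g\in G_j$ and $z\in L_{j+1}$, and compute in $B_+$ modulo $L_{j+2}$. First, $x*(g+z)\equiv x*g$. By (3),
$$g\circ x=g+g*x+x\equiv x+g,\qquad x\circ g=x+x*g+g\equiv x+g+x*g.$$
Write $x\circ g=g\circ x\circ k$, where $k\in G_{j+1}\subseteq L_{j+1}$. Then
$$x\circ g=g\circ x+\lambda_{g\circ x}(k)\equiv x+g+k.$$
So $x*g\equiv k$, which proves (4).

Also $[L_2,I_j]_+\subseteq L_{j+2}\subseteq I_{j+1}$. Since $I\subseteq L_2$, induction gives $L_i(I)\subseteq I_{i+1}$. In particular, $L_{c-1}(I)\subseteq Z$. ∎

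**Proof of Theorem C(1) and (2).** Both groups are nilpotent and one is finitely generated. So every factor $L_i/L_{i+1}$ is finitely generated, and $B\in\mathcal P$. Take $Z$ and $I$ from Lemma 5, and let $\pi$ be the set of primes at least $c-1$.

*Claim. For every $\pi$-number $n$, there is an ideal $W\subseteq nI$ of $B$ with $I/W$ finite.*

The strong left ideal $U=nI$ has finite index $m$ in $I$, and $m$ is a $\pi$-number. Since $I_\circ$ is nilpotent, $U$ is subnormal in $I_\circ$, so $x^m\in U$ for all $x\in I$. Thus $E=\langle x^m:x\in I\rangle_\circ$ is a normal subgroup of $B_\circ$ inside $U$.

Apply Lemma 4 to the ideal $I/Z$ of $B/Z$, with $d=c-2$. It shows that $J=E\circ Z$ is an ideal of $B$ and that $J/Z=m(I/Z)$. In particular, $J$ has finite index in $I$. Put
$$W=J\cap U=E\circ(Z\cap U).$$
The first expression shows that $W$ is a strong left ideal of finite index in $I$. The second shows that it is normal in $B_\circ$, because $Z$ is central. This proves the claim.

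The quotient $B/W$ is almost soluble with ACC. Theorem B(1) gives $\operatorname{Res}(B)\subseteq W\subseteq nI$ for every $\pi$-number $n$. By (G3), $\operatorname{Res}(B)$ is a finite $\pi'$-group, proving (1).

For (2), let $b\ne0$. By (G3), $b\notin nB$ for some power $n$ of $p$. The claim, together with Theorem B(1) for $B/W$, gives an ideal $K\subseteq nB$ of finite index. The additive Hall $p'$-subgroup $H/K$ of $B/K$ is a strong left ideal contained in $nB/K$. By its order, it is also the Hall $p'$-subgroup of the nilpotent group $(B/K)_\circ$. So $H$ is an ideal of $p$-power index, and $b\notin H$. ∎

Part (3) is proved in Example 1.

## 6. Virtual residual finiteness

We prove the first assertion of Theorem D. The second is Example 2. It suffices to find a sub skew brace of finite additive index with the stated residual property, since it contains a characteristic finite-index subgroup of $B_+$.

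**Step 1: the two profinite topologies agree.** Let $H$ have finite index in $B_\circ$. In $\Gamma(B)$, the product of the subgroups $\{(h,h):h\in H\}$ and $0\times B$ is the set $H\times B$. By (G2), $H$ is therefore closed in the profinite topology of $B_+$. So are its finitely many cosets $a\circ H=a+\lambda_a(H)$. Hence $H$ is open in that topology and contains a characteristic finite-index subgroup of $B_+$.

The characteristic finite-index subgroups $U$ of $B_+$ are thus cofinal among the finite-index subgroups of both groups. Their additive and multiplicative left cosets agree. So both profinite completions have the same underlying space $\widehat B=\varprojlim B/U$. By continuity, $\widehat B$ is a skew brace. The closures $\widehat U$ are open left ideals forming a neighbourhood base at $0$.

**Step 2: passage to a pro-$p$ skew brace.** Every virtually polycyclic group has a finite-index subgroup all of whose finite quotients have normal $p$-complements. Indeed, by (G1) take a finite-index subgroup $H$ with $R=H'$ nilpotent, and consider $H_1=C_H(R/R'R^p)\supseteq R$. In a finite quotient of $H_1$, factor out the $p'$-part of the image of $R$. The resulting group acts trivially on the Frattini quotient of the remaining $p$-group, so it induces a $p$-group of automorphisms on that $p$-group. As the quotient by that $p$-group is abelian, the resulting group is nilpotent. This proves the assertion.

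Equivalently, the profinite completion of $H_1$ has a closed normal pro-$p'$ subgroup with pro-$p$ quotient. This property passes to finite-index subgroups. By Step 1 and (G1), we may replace $B$ by a strong left ideal of finite index and assume that:

* $B_+$ is residually a finite $p$-group;
* $\widehat B_+$ and $\widehat B_\circ$ have normal $p$-complements $O_+$ and $O_\circ$.

The subgroup $O_+$ is invariant under continuous additive automorphisms, so it is a closed strong left ideal. For each $U$, the index $|O_+:O_+\cap\widehat U|$ is prime to $p$, and $|\widehat B:O_++\widehat U|$ is a power of $p$. These indices are the same for both operations.

The first fact shows that $O_+$ is multiplicatively pro-$p'$, so $O_+\subseteq O_\circ$. The second shows that $O_\circ\subseteq\bigcap_U(O_++\widehat U)=O_+$. Thus $O_+$ is an ideal.

The two groups of $P=\widehat B/O_+$ are pro-$p$ groups of finite rank, and $B$ embeds in $P$.

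**Step 3: analytic coordinates.** By (G5), $\Gamma(P)$ is $p$-adic analytic. The formula
$$(a\circ b,0)=(a,a)(b,0)(0,a)^{-1}$$
shows that $P_\circ$ acts analytically on the manifold $P_+$. The orbit map at $0$ is the identity map $P_\circ\to P_+$. Being an orbit map, it has constant rank. It is a bijection of compact manifolds, so the constant rank theorem makes it an analytic isomorphism. Hence both operations are analytic for one manifold structure, of dimension $h$, say.

In a chart centred at $0$, each operation is the coordinate sum of $x$ and $y$ plus a convergent power series whose monomials all involve both $x$ and $y$. Each inversion is the coordinate negative plus terms of degree at least two.

Rescaling the chart by $p^r$ multiplies coefficients of degree $k$ by $p^{r(k-1)}$. For large $r$, the chart therefore contains $\mathbb Z_p^h$, and all nonlinear coefficients lie in $p\mathbb Z_p$ and tend to zero.

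Now $S=\mathbb Z_p^h$ is an open sub skew brace of $P$. Congruence modulo $p^k$ respects its operations and defines a quotient $S_k$ of order $p^{kh}$. If $x\in p^{k-1}\mathbb Z_p^h$ and $y\in S$, then $x+y$, $y+x$, $x\circ y$ and $y\circ x$ agree modulo $p^k$. So the kernel of $S_k\to S_{k-1}$ lies in $\operatorname{Ann}(S_k)$, and each $S_k$ is annihilator nilpotent.

These quotients separate the points of $S$, and $B\cap S$ has finite index in $B$. ∎

## 7. Sharpness

We use the asymmetric product of Catino, Colazzo and Stefanelli [CCS], which was applied to finite simple braces in [BCJO].

Let $X$ be a free abelian group of finite rank and let $\beta\in\operatorname{Aut}(X)$. Let $F$ be a finite abelian group, possibly zero, and let $\theta\in\operatorname{Aut}(F)$. On $V=X\oplus\operatorname{Hom}(X,\mathbb Z)\oplus F$ define
$$\alpha(x,f,e)=(\beta x,f\beta^{-1},\theta e),\qquad b\big((x,f,e),(x',f',e')\big)=f(x')+f'(x).$$
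The form $b$ is symmetric and $\alpha$-invariant. On $B=V\times\mathbb Z$ put
$$(v,t)+(w,s)=(v+w,\ t+s+b(v,w)),\qquad (v,t)\circ(w,s)=(v+\alpha^tw,\ t+s).$$
Then
$$\lambda_{(v,t)}(w,s)=(\alpha^tw,\ s-b(v,\alpha^tw)).$$
This map is additive, so $B$ is a brace. We have $B_+\cong\mathbb Z^{2\operatorname{rank}X+1}\oplus F$, $B_\circ=V\rtimes_\alpha\mathbb Z$, and
$$(v,0)*(w,s)=(0,-b(v,w)). \tag{5}$$

**Lemma 6.** *Let $K$ be an ideal with $K\cap(0\times\mathbb Z)=0\times m\mathbb Z$, where $m\ge1$. Then $(\alpha^m-1)V\times0\subseteq K$ and $\beta^m\equiv1\pmod m$.*

*Proof.* The multiplicative commutator of $(0,m)$ and $(w,0)$ is $((\alpha^m-1)w,0)$, which proves the first assertion. By (5), $m$ divides $b(v,(\alpha^m-1)w)$ for all $v,w$. Take $w\in X$ and $v\in\operatorname{Hom}(X,\mathbb Z)$. ∎

**Example 1 (proof of Theorem C(3)).** Let $X=\mathbb Z^{p+1}$ and $\beta=1+\nu$, where $\nu$ is a nilpotent Jordan block of size $p+1$. Take either $F=0$, or $F=\mathbb F_p^2$ with $\theta$ a nontrivial transvection.

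The formula for $\lambda$ gives $B^{j+1}\subseteq(\alpha-1)^jV\times\mathbb Z$ and $B*(0\times\mathbb Z)=0$. As $(\alpha-1)^{p+1}=0$, we get $B^{p+3}=0$. So $B$ satisfies the hypotheses of Theorem C for every $c\ge p+2$.

Let $K$ be an ideal of finite index, with $m$ as in Lemma 6. The corner entry of $\beta^m$ is $\binom mp$, so $m\mid\binom mp$. If $p\mid m$, then
$$\binom mp=\frac mp\binom{m-1}{p-1},\qquad \binom{m-1}{p-1}\equiv(-1)^{p-1}\pmod p,$$
which contradicts this divisibility. Hence $p\nmid m$.

For $F=0$, the brace is torsion-free and $(0,1)$ vanishes in every quotient of $p$-power order. For $F=\mathbb F_p^2$, we have $(\theta^m-1)F=(\theta-1)F$. So every ideal of finite index contains the subgroup $(\theta-1)F\times0$ of order $p$. ∎

When $F=0$, we have $(0,1)\notin pB$, so $pB$ contains no ideal of finite index. By Theorem B, this brace is not almost soluble, and in particular not almost polycyclic. It is nevertheless residually finite, by Theorem C.

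**Example 2 (the simple brace in Theorem D).** Let $\zeta$ be a primitive sixth root of unity. Take $F=0$, $X=\mathbb Z[\zeta]^3$ and $\beta=\zeta(1+\nu)$, where $\nu$ is a nilpotent Jordan block of size three. Then $B_+\cong\mathbb Z^{13}$. Since $\alpha^6$ is unipotent, $B_\circ$ is finitely generated and virtually nilpotent.

Let $K$ be a nonzero ideal. By (5) and nondegeneracy of $b$, it meets $0\times\mathbb Z$ in $0\times m\mathbb Z$ for some $m\ge1$. By Lemma 6, $\beta^m\equiv1\pmod m$.

The corner entry $\zeta^m\binom m2$ shows that $m$ is odd. The diagonal entries give $\zeta^m\equiv1\pmod m$, and cubing gives $-1\equiv1\pmod m$. So $m=1$.

Since $\zeta-1$ is a unit, $\beta-1$ and hence $\alpha-1$ are invertible. Lemma 6 gives $V\times0\subseteq K$. Thus $K=B$. ∎

**Example 3 (left nilpotency cannot replace right nilpotency in Theorem A).** Let $A=\mathbb F_2[u^{\pm1}]$, and let $x\mapsto\bar x$ be the automorphism $u\mapsto u^{-1}$. On $A\oplus\mathbb F_2$ consider the affine maps
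$$\tau_x(y,\eta)=(y+x+\eta(1+u)x,\ \eta),\qquad s(y,\eta)=(\bar y,\eta+1).$$
They satisfy $\tau_x\tau_{x'}=\tau_{x+x'}$, $s^2=1$ and $s\tau_xs=\tau_{u^{-1}\bar x}$. Also $\tau_x(0,0)=(x,0)$ and $s\tau_x(0,0)=(\bar x,1)$. So they generate a regular affine group, which defines a brace $B$ on $A\oplus\mathbb F_2$. Both of its groups are locally finite.

The linear parts give $B^2\subseteq A$, $B^3\subseteq\{y+\bar y:y\in A\}$ and $B^4=0$. Moreover,
$$(x,0)\circ(0,1)=(ux,1),\qquad (0,1)\circ(x,0)=(\bar x,1),$$
so $(1,0)$ and $(0,1)$ generate $B$. But $A$ is an infinite abelian ideal of exponent two, so ACC fails. By [MBKP], no such brace exists with $B^3=0$.

**Example 4 (multipermutation level three).** Let $D=\mathbb F_2^{(\mathbb Z)}$ and $M=\mathbb F_3^{(\mathbb Z)}$. The lamplighter group $D\rtimes\mathbb Z$ acts on $M$ by sign changes and shifts. This module is simple: sign changes isolate a coordinate of any nonzero vector, and shifts move it to every position.

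Give $B=M\times D\times\mathbb Z$ componentwise addition and the multiplication of $M\rtimes(D\rtimes\mathbb Z)$. This is a brace with finitely generated multiplicative group. Each factor of the ideal series $0\subset M\subset M\times D\subset B$ lies in the socle of the corresponding quotient.

The ideal $M$ is infinite and minimal, so it lies in every ideal of finite index. Thus $B$ is not residually finite. The quotient $B/M$ is covered by Theorem B(2) but does not have ACC.
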